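\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\nm[1]{\lVert#1\rVert}
\newcommand\ip[2]{\langle#1,#2\rangle}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Bb{\mathbb{B}}
\let\eps\varepsilon

\title{Sharp Bounds for Balancing Sums of Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent samples from a distribution on the Euclidean unit ball arrive one by one, and each must be placed at once into one of $k$ bins. We give a deterministic rule, the same for every distribution, under which the bin sums almost surely stay within $(2/\sqrt{k}+o(1))\sqrt{\log T/\log\log T}$ of each other up to time $T$. The constant $2/\sqrt k$ is optimal for all $k\ge2$ in every dimension $d\ge 2$. This answers questions of Aru, Narayanan, Scott and Venkatesan. For two bins, we also prove bounds of the optimal order when the distribution and the dimension may vary with $T$.
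\end{abstract}

\section{Introduction}
This paper concerns an online partitioning problem of Aru, Narayanan, Scott and Venkatesan~\cite{ANSV}. Independent random vectors $V_1,V_2,\dots$ are drawn from a distribution $\mu$ on the Euclidean unit ball $\Bb^d\subset\R^d$, and each one has to be put into one of $k$ bins before its successor is seen. The aim is to stop the bin sums from drifting apart.

To be precise, let $B_i^n$ be the sum of the vectors in the $i$th bin after $n$ steps, and set
\[D(T)=\max_{1\le n\le T}\max_{1\le i,j\le k}\nm{B_i^n-B_j^n}.\]
A \emph{strategy} is any online algorithm, possibly randomised, for choosing the bins. We call it \emph{memoryless} if it consults only the current bin sums and the incoming vector; the formal definition in~\cite{ANSV} is of this narrower kind.

The main theorem of~\cite{ANSV} is about the \emph{inner product rule}, which gives $V_{n+1}$ to a bin minimising $\ip{V_{n+1}}{B_i^n}$. For fixed $d$, $k$ and $\mu$, this rule almost surely achieves $D(T)=O(\sqrt{\log T})$, and it achieves $D(T)=O(\sqrt{\log T/\log\log T})$ if $\mu$ is H\"older continuous with respect to Lebesgue measure. It is also shown there that no strategy beats the second bound for the uniform distribution when $d\ge2$, and that the inner product rule fails to attain it for some $\mu$. Three questions were left open. Can the order $\sqrt{\log T/\log\log T}$ be attained for every $\mu$ by a strategy tailored to $\mu$? Can one strategy attain it for all $\mu$? And how does the answer depend on $k$? For the uniform distribution, the bounds in~\cite{ANSV} differ by a factor of about $k$.

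Much has since been learnt about online balancing. Bounds polynomial in $d$ and $\log T$ for arbitrary distributions were obtained in~\cite{BJSS,BJMSS}, and Alweiss, Liu and Sawhney~\cite{ALS} dealt with arbitrary sequences fixed in advance. For such sequences and two bins, Kulkarni, Reis and Rothvoss~\cite{KRR} achieved $D(T)=O(\sqrt d+\sqrt{\log T})$ and showed this to be optimal, even in the plane. Aden-Ali~\cite{AA} found a linear-time algorithm with this guarantee, and Halpern, Psomas, Verma and Xie~\cite{HPVX} extended the $O(\sqrt{\log T})$ bound to more bins. In a different direction, Czerwi\'nski et al.~\cite{CDEGLO} gave explicit bounds, independent of $T$, for the inner product rule on finite sets of vectors. For general distributions, however, $\sqrt{\log T}$ appears to have remained the best known order; the gap to $\sqrt{\log T/\log\log T}$ for i.i.d.\ inputs is recorded, for example, in~\cite[Table~1]{HPVX}. By the lower bound in~\cite{KRR}, no method that applies to arbitrary sequences can close it.

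\section{Our results}
We write $V$ for a random vector with law $\mu$, and $x_+=\max\{x,0\}$. We exclude the trivial case $\mu(\{0\})=1$, and denote by $\eta=\eta(\mu)$ the least non-zero eigenvalue of $\E[VV^{\mathsf T}]$. Logarithms are natural.

We begin with a lower bound that has the correct leading constant.

\begin{proposition}\label{p:low}
Let $d,k\ge2$ and let $\mu$ be uniform on $\Bb^d$. For every strategy, almost surely,
\[\liminf_{T\to\infty}D(T)\sqrt{\frac{\log\log T}{\log T}}\ge\frac2{\sqrt k}.\]
\end{proposition}

Our main result matches this for every distribution. The strategy, which we call the \emph{buffer rule}, is greedy for a potential that discounts small linear combinations of the first few vectors seen. It is deterministic, and it is told neither $\mu$ nor $T$.

\begin{theorem}\label{t:main}
Let $d\ge1$ and $k\ge2$. For every probability distribution $\mu$ on $\Bb^d$, the buffer rule almost surely achieves
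\[\limsup_{T\to\infty}D(T)\sqrt{\frac{\log\log T}{\log T}}\le\frac2{\sqrt k}.\]
For each $\mu$, the same bound is also achieved by a deterministic memoryless strategy depending on $\mu$.
\end{theorem}

Thus the H\"older condition can be dropped, and the uniform distribution is asymptotically the hardest one. This settles the first and third questions above. It also settles the second for online algorithms; note that the buffer rule does remember some of its input.

In Theorem~\ref{t:main}, as in~\cite{ANSV}, the distribution is fixed before $T$ grows. For two bins, we can let both $\mu$ and $d$ depend on $T$, as the bound of~\cite{KRR} does.

\begin{theorem}\label{t:unif}
For every $\gamma\in(0,1/2)$, there are $C$ and $T_0$ with the following property. If $T\ge T_0$ and $d\le(\log T)^{1/2-\gamma}$, then for every distribution $\mu$ on $\Bb^d$, some two-bin strategy achieves
\[D(T)\le C\sqrt{\log T/\log\log T}\]
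with probability at least $1-1/T$.
\end{theorem}

So even the worst i.i.d.\ input for a given horizon is easier than the worst fixed sequence. At the price of a mild dependence on $\mu$, we can cover all dimensions and horizons. Let
\[\rho(d,T)=\sqrt d+\sqrt{\frac{\log T}{\log(2+(\log T)/d)}}.\]

\begin{theorem}\label{t:dim}
There is an absolute constant $C$ such that for all $d\ge1$, all $T\ge2$ and every distribution $\mu$ on $\Bb^d$, some two-bin strategy achieves $D(T)\le C\rho(d+\log(1/\eta),T)$ with probability at least $1-1/T$.
\end{theorem}

This gives $O(\rho(d,T))$ whenever $\eta\ge e^{-O(d)}$. The uniform distribution, for which $\eta=1/(d+2)$, shows that this cannot be improved.

\begin{proposition}\label{p:dim}
There is an absolute constant $c>0$ such that if $T\ge d\ge2$ and $\mu$ is uniform on $\Bb^d$, then every two-bin strategy has $D(T)\ge c\rho(d,T)$ with probability at least $1/2$.
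\end{proposition}

Both propositions are proved in Section~\ref{s:low}. In Section~\ref{s:buffer}, we define the buffer rule and prove Theorem~\ref{t:main}. Theorems~\ref{t:unif} and~\ref{t:dim} rest on a second rule, which is the subject of Section~\ref{s:back}. Section~\ref{s:conc} lists what remains open.

\section{Lower bounds}\label{s:low}
As in~\cite{ANSV}, we wait for a stretch of time in which the input happens to imitate an adversary. For two bins, the adversary is that of Spencer~\cite{Spencer}, who plays unit vectors orthogonal to $B_1-B_2$. With more bins, a strategy can respond by avoiding the first two, so we add a term to $\nm{B_1-B_2}^2$ that charges it for doing so.

\begin{proof}[Proof of Proposition~\ref{p:low}]
Fix $0<\eps<1/10$, put $\beta=1-\eps$, and let $R$ be large. Constants may depend on $\eps$, $d$ and $k$. Project everything onto the first two coordinates. This does not increase distances, and the projection of $V$ has density bounded below on the disc of radius $1-\eps/4$.

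\begin{claim}\label{c:block}
Let $m=\lceil(1+10\eps)kR^2/2\rceil$. Given any history, with probability at least $(c/R)^m$, some two bins are at distance at least $R$ either now or within the next $m$ steps.
\end{claim}
\begin{proof}
Fix a vector $z$ of length $\eps R$ pointing along the present value of $B_1-B_2$ (in any direction if this is zero). As the bins evolve, define
\[\delta=B_1-B_2+z,\qquad W=\frac2k\sum_{i=1}^kB_i-B_1-B_2,\qquad \Psi=\nm\delta^2+\beta\ip Wu,\]
where $e=\delta/\nm\delta$ and $u$ is $e$ rotated anticlockwise by a right angle. Suppose that all distances between bins have so far been less than $R$, and that $\Psi$ has not decreased. Then $\nm W\le2R$, and hence
\begin{equation}\label{e:range}
\eps^2R^2-4R\le\nm\delta^2\le(1+\eps)^2R^2.
\end{equation}
Call a vector $v=au+be$ \emph{hostile} if
\[\beta\le a\le1-\frac\eps2\qquad\text{and}\qquad\left|b-\frac{\beta a\ip We}{2\nm\delta^2}\right|\le\frac\eps{4kR}.\]
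Hostile vectors have $b=O(1/R)$, so they lie in the disc of radius $1-\eps/4$. The next vector is therefore hostile with probability at least $c/R$.

If a hostile $v$ is put in a bin other than the first two, then $\Psi$ increases by $2\beta a/k\ge2\beta^2/k$. Otherwise, $\delta$ changes by $\sigma v$ for some sign $\sigma$, while $W$ changes by $(2/k-1)v$ and $u$ changes by $-\sigma ae/\nm\delta+O(R^{-2})$. The increase in $\Psi$ is then
\[\nm v^2+\Big(\frac2k-1\Big)\beta a+\sigma\left(2b\nm\delta-\frac{\beta a\ip We}{\nm\delta}\right)+O(1/R)\ge\frac{2\beta^2}k-\frac\eps k-O(1/R),\]
since $\nm v^2\ge\beta a$. In either case, $\Psi$ increases by at least $2(1-3\eps)/k$. As long as all distances stay below $R$, the total increase is at most $(1+\eps)^2R^2+4R$. Since $(1+10\eps)(1-3\eps)>(1+\eps)^2$, they cannot stay below $R$ through $m$ hostile steps.
\end{proof}

Now take
\[R^2=\frac4{(1+11\eps)k}\cdot\frac{\log T}{\log\log T},\]
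so that $(c/R)^m=T^{-(1+10\eps)/(1+11\eps)+o(1)}$. Applying the claim to consecutive blocks of length $m$ gives
\[\P(D(T)<R)\le\exp\big(-\lfloor T/m\rfloor(c/R)^m\big)=\exp(-T^{\Omega(1)}).\]
We finish by applying the Borel--Cantelli lemma and letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:dim}]
Writing $\delta_n=B_1^n-B_2^n$, we always have
\begin{equation}\label{e:inc}
\nm{\delta_{n+1}}^2-\nm{\delta_n}^2\ge\nm{V_{n+1}}^2-2|\ip{\delta_n}{V_{n+1}}|.
\end{equation}
The right-hand side has conditional mean at least $1/2-2\nm{\delta_n}/\sqrt d$. If $d\ge64$ and $\tau$ is the first time that $\nm{\delta_n}\ge\sqrt d/8$, then optional stopping gives $\E[\min\{\tau,T\}]\le4(\sqrt d/8+1)^2\le d/4$, so $\P(\tau>T)\le1/4$. If $d<64$, we use $\P(\nm{V_1}\ge1/2)\ge3/4$. In both cases, $D(T)\ge\sqrt d/16$ with probability at least $3/4$.

Let $R=c_1(\rho(d,T)-\sqrt d)$ for a small absolute constant $c_1$. By the above, we may assume that $R>\sqrt d$, which forces $T$ to be large. While $\nm{\delta_n}\le R$, the event that $\nm{V_{n+1}}\ge0.9$ and $|\ip{\delta_n}{V_{n+1}}|\le0.1$ has probability at least $c_2\sqrt d/R$, with $c_2$ absolute. Indeed, the length and direction of $V$ are independent, and a coordinate of a uniform unit vector has density $\Omega(\sqrt d)$ on $[-0.1/\sqrt d,0.1/\sqrt d]$. By~\eqref{e:inc}, a run of $m=\lceil2R^2\rceil$ such steps takes $\nm{\delta_n}$ past $R$. For small $c_1$, we have $m\le\log T$ and $(c_2\sqrt d/R)^m\ge T^{-1/2}$. Hence $\P(D(T)\le R)\le(1-T^{-1/2})^{\lfloor T/m\rfloor}\le1/2$.
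\end{proof}

\section{The buffer rule}\label{s:buffer}
A greedy rule can only be hurt by vectors in a thin slab orthogonal to the gradient of its potential. For a general $\mu$, this slab may be heavy. But then some early samples also lie in it, and most new vectors in the slab are bounded linear combinations of these. Such vectors can be absorbed into a small zonotope generated by the early samples. The idea of holding the imbalance in a zonotope comes from B\'ar\'any's strategy~\cite{Barany} for finite sets of vectors.

We need two standard facts. The first is Auerbach's: choose a basis of maximal volume and apply Cramer's rule.

\begin{proposition}\label{p:basis}
Every finite set $\mathcal U\subset\R^d$ has a linearly independent subset in terms of which each member of $\mathcal U$ can be written with coefficients in $[-1,1]$.\qed
\end{proposition}

Let $\mathcal R$ be the family of sets $S\setminus P$, where $S$ is an intersection of at most $2k$ closed halfspaces and $P$ is an intersection of at most $2d$. This family has finite VC-dimension, so the $\eps$-net theorem~\cite{HW,BEHW} gives the second fact.

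\begin{proposition}\label{p:net}
There is $C_0=C_0(d,k)$ such that for each $m\ge2$, with probability at least $1-m^{-2}$, every set in $\mathcal R$ of $\mu$-measure exceeding $C_0(\log m)/m$ contains one of $V_1,\dots,V_m$.\qed
\end{proposition}

We now define the rule. A \emph{configuration} is a tuple $X=(X_1,\dots,X_k)\in(\R^d)^k$, and its diameter is $\Delta(X)=\max_{i,j}\nm{X_i-X_j}$. Let $v^{(h)}$ be the configuration with $v$ in position $h$ and zeros elsewhere. For an integer $r\ge2$, put
\[\Phi_r(Y)=\Big(\sum_{i<j}\nm{Y_i-Y_j}^{2r}\Big)^{1/r},\qquad m_r=\lfloor2^r/r^5\rfloor.\]
Given a sequence $(u_l)_{l\ge1}$ in $\Bb^d$, which we call the \emph{dictionary}, define
\begin{equation}\label{e:Fr}
F_r(X)=\min\Big\{\Phi_r(Y)+\frac1{r^2}\sum_{i,l}a_{il}^2\ :\ X_i=Y_i+\sum_{l=1}^{m_r}a_{il}u_l,\ \ |a_{il}|\le2k^2r^3\Big\},
\end{equation}
and
\begin{equation}\label{e:F}
F(X)=\min_{r\ge2}\big\{(1+1/r)F_r(X)+k4^r\big\}.
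\end{equation}
Writing $X^n=(B_1^n,\dots,B_k^n)$, we give $V_{n+1}$ to the first bin $h$ that minimises $F(X^n+V_{n+1}^{(h)})$. The \emph{buffer rule} is this strategy with the dictionary $u_l=V_l$.

Let us check that this is an online rule. Since $m_r$ is non-decreasing and $\Phi_r$ is non-increasing in $r$, we have $F_{r+1}\le F_r\le\Phi_2\le k\Delta^2$. Comparing with the term $r=2$, any $r$ that is optimal in~\eqref{e:F} satisfies
\begin{equation}\label{e:rsmall}
k4^r\le F(X)\le2k\Delta(X)^2+16k,\qquad\text{and so}\qquad2^r\le2\Delta(X)+4.
\end{equation}
If $\Delta(X)\le n+1$, then this forces $m_r\le n$. Hence only $u_1,\dots,u_n$ are needed to place $V_{n+1}$.

Our first lemma is the source of the constant $2/\sqrt k$.

\begin{lemma}\label{l:phi}
Suppose that $\Delta(Y)\ge r^5$. Let $(\theta_1,\dots,\theta_k)=\nabla\Phi_r(Y)$ and
\[S=\{v\in\R^d:|\ip{\theta_i}v|\le3k^2r\text{ for all }i\}.\]
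For $v\in\Bb^d$, the quantity $\min_h\Phi_r(Y+v^{(h)})-\Phi_r(Y)$ is at most $-1$ if $v\notin S$, and at most $2/k+O(1/r)$ if $v\in S$. The implied constant depends only on $k$.
\end{lemma}
\begin{proof}
The function $\Phi=\Phi_r$ is the square of a seminorm, and is smooth where it is positive. Define the following functions of $Y$:
\[z_{ij}=\nm{Y_i-Y_j}^2/\Phi,\qquad y_{ij}=\ip{Y_i-Y_j}v^2/\Phi.\]
Then $y_{ij}\le z_{ij}\le1$ and $\sum_{i<j}z_{ij}^r=1$. With $\partial_h$ denoting the derivative along $v^{(h)}$, we have
\begin{align}
\partial_h\Phi&=2\sum_{j\ne h}z_{hj}^{r-1}\ip{Y_h-Y_j}v,\label{e:d1}\\
\partial_h^2\Phi&=2\nm v^2\sum_{j\ne h}z_{hj}^{r-1}+4(r-1)\sum_{j\ne h}z_{hj}^{r-2}y_{hj}-(r-1)\frac{(\partial_h\Phi)^2}\Phi.\label{e:d2}
\end{align}
In particular, $\sum_h\partial_h\Phi=0$ and $\partial_h^2\Phi\le4kr$. By convexity, $|\partial_h\partial_i\Phi|\le4kr$ as well.

If $v\notin S$, then $\partial_h\Phi(Y)\le-3kr$ for some $h$. By Taylor's theorem, adding $v^{(h)}$ then changes $\Phi$ by at most $-3kr+2kr\le-1$.

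Suppose that $v\in S$, and fix $h$. All along the segment from $Y$ to $Y+v^{(h)}$, we have $\partial_i\Phi=O(r)$ for every $i$. So~\eqref{e:d1} gives
\[2\sum_{i<j}z_{ij}^{r-1}y_{ij}=\frac1\Phi\sum_i(\partial_i\Phi)\ip{Y_i-Y_1}v=O(r\Phi^{-1/2})=O(r^{-4})\]
there. As $(z_{ij}^{r-2}y_{ij})^2\le z_{ij}^{r-1}y_{ij}$, the middle term in~\eqref{e:d2} is $O(1/r)$ on the segment. Also, $z_{ij}$ varies by $O(r^{-5})$ on the segment, so $z_{ij}^{r-1}$ varies by $O(r^{-4})$. Hence
\[\Phi(Y+v^{(h)})-\Phi(Y)\le\partial_h\Phi(Y)+\sum_{j\ne h}z_{hj}(Y)^{r-1}+O(1/r).\]
We average this over $h$. The first term vanishes, and by H\"older's inequality the second becomes $(2/k)\sum_{i<j}z_{ij}^{r-1}\le(2/k)k^{2/r}=2/k+O(1/r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Replacing $\R^d$ by the span of the support of $\mu$, we may assume that $\E[\ip eV^2]\ge\eta$ for all unit vectors $e$. It follows that
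\begin{equation}\label{e:spread}
\P(\ip eV^2\ge\eta/2)\ge\eta/2.
\end{equation}

Given $X$, let $r$ be optimal in~\eqref{e:F} and let $(Y,a)$ be optimal in~\eqref{e:Fr}. Until further notice, asymptotic notation refers to the limit $F(X)\to\infty$, and is uniform in the dictionary. Comparing $r$ with $r+1$ shows that $F_r(X)\le3kr(r+1)4^r$. With~\eqref{e:rsmall}, this gives
\begin{equation}\label{e:scale}
r\to\infty\qquad\text{and}\qquad F(X)=4^{r+o(r)}.
\end{equation}
Next, $\Delta(X)-\Delta(Y)\le4k^2r^3m_r\le4k^22^r/r^2$. Using~\eqref{e:rsmall} again, we get
\begin{equation}\label{e:diam}
\sqrt{F(X)}\ge\Delta(Y)\ge(1-o(1))\Delta(X)\ge2^{r-2}.
\end{equation}
The same estimates show that $\Delta(X)$ is bounded whenever $F(X)$ is.

Fix $0<\alpha<k/4$ and let $W=\exp(\alpha F\log F)$. Say that $m$ is \emph{good} if $u_1,\dots,u_m$ have the property in Proposition~\ref{p:net}.

\begin{claim}\label{c:drift}
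For every $m_0$, there is $C=C(m_0,\alpha,d,k,\mu)$ such that if $\Delta(X)\le n$ and every $m\in[m_0,n]$ is good, then
\[\int\min_hW(X+v^{(h)})\,d\mu(v)\le(1-\eta/4)W(X)+C.\]
\end{claim}
\begin{proof}
If $F(X)$ is bounded, then so is the left-hand side, by~\eqref{e:rsmall}. We may therefore assume that $F(X)$ is large. Then $m_r$ is good, and Lemma~\ref{l:phi} applies to $Y$; let $\theta_i$ and $S$ be as in that lemma.

Apply Proposition~\ref{p:basis} to $\{u_l:l\le m_r\}\cap S$ to get a basis $(u_l)_{l\in I}$, and let
\[P=\Big\{\sum_{l\in I}c_lu_l:|c_l|\le1\Big\}.\]
The set $S\setminus P$ lies in $\mathcal R$ and misses $u_1,\dots,u_{m_r}$. So~\eqref{e:scale} gives
\[\mu(S\setminus P)\le C_0(\log m_r)/m_r=F(X)^{-1/2+o(1)}.\]
Since $\sum_i\ip{\theta_i}{Y_i-Y_1}=2\Phi_r(Y)$, some $\theta_i$ has length at least $2\Delta(Y)/k\ge2^{r-1}/k$. By~\eqref{e:spread}, it follows that $\mu(S)\le1-\eta/2$.

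We now bound $\min_hF(X+v^{(h)})$ in three cases, always keeping the same $r$.

\emph{Case 1: $v\notin S$.} Keeping $a$ fixed and using Lemma~\ref{l:phi}, we can decrease $F$ by at least $1$. This multiplies $W$ by at most $F(X)^{-\alpha}=o(1)$.

\emph{Case 2: $v\in S\cap P$.} Write $v=\sum_{l\in I}c_lu_l$ with $|c_l|\le1$. The derivative in $a_{il}$ of the objective in~\eqref{e:Fr} is $2a_{il}/r^2-\ip{\theta_i}{u_l}$. For $l\in I$, we have $u_l\in S$, so optimality forces this derivative to vanish, and $|a_{il}|\le3k^2r^3/2$. As $\sum_i\theta_i=0$, we can choose $h$ with $\ip{\theta_h}v\le0$. Keep $Y$ fixed and add $c_l$ to $a_{hl}$ for each $l\in I$. This is a feasible representation of $X+v^{(h)}$, and the objective changes by
\[\frac1{r^2}\sum_{l\in I}(2a_{hl}c_l+c_l^2)\le\ip{\theta_h}v+\frac d{r^2}\le\frac d{r^2}.\]
Since $\log F(X)=O(r)$, this multiplies $W$ by at most $1+o(1)$.

\emph{Case 3: $v\in S\setminus P$.} Keeping $a$ fixed and using Lemma~\ref{l:phi}, we increase $F$ by at most $2/k+o(1)$. This multiplies $W$ by at most $F(X)^{2\alpha/k+o(1)}$.

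Altogether, the expected multiplier is at most
\[o(1)+(1-\eta/2)(1+o(1))+F(X)^{2\alpha/k-1/2+o(1)}.\]
As $\alpha<k/4$, this is at most $1-\eta/4$ once $F(X)$ is large.
\end{proof}

Now run the buffer rule. Let $E_n$ be the event that every $m\in[m_0,n]$ is good. These events decrease, and $E_n$ is determined by $V_1,\dots,V_n$. The claim therefore gives
\[\E[W(X^{n+1});E_{n+1}]\le(1-\eta/4)\,\E[W(X^n);E_n]+C,\]
so these expectations are bounded. By Markov's inequality and the Borel--Cantelli lemma, almost surely on $\bigcap_nE_n$, we have $W(X^n)\le n(\log n)^2$ for all large $n$. By~\eqref{e:diam}, this implies
\[\Delta(X^n)^2\le\Big(\frac1\alpha+o(1)\Big)\frac{\log n}{\log\log n}\qquad\text{as }n\to\infty.\]
By Proposition~\ref{p:net}, the probability of $\bigcap_nE_n$ tends to $1$ as $m_0\to\infty$. Letting $\alpha\to k/4$ proves the first assertion.

For the second, fix once and for all a dictionary in the support of $\mu$ for which all large $m$ are good; almost every sample sequence will do. The resulting rule is memoryless, and the same argument applies to it.
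\end{proof}

\section{The backward induction rule}\label{s:back}
From now on $k=2$, so a strategy gives each vector a sign, and $\delta_t$ denotes the signed sum at time $t$. For a convex function $F\colon\R^d\to\R$ and $v\in\Bb^d$, let
\[F^v(x)=\min_{|t|\le2}\max\{F(x+(t-1)v),F(x+(t+1)v)\}.\]
On sublevel sets, this is the transform of Banaszczyk~\cite{Ban98}. That transform was applied recursively to prefix problems in~\cite{Ban12,KRR}, and a functional version of it is used by Lei~\cite{Lei}. Those arguments track a Gaussian measure or integral. To obtain tails lighter than Gaussian, we instead track the Gaussian mean of a regularised \emph{logarithm} of the value function.

The function $F^v$ is convex, and $F^v(x)\ge\min\{F(x+v),F(x-v)\}$. Fix $s\ge16$, put $\lambda=\log(s/8)$, and let $\xi$ be a centred Gaussian vector with covariance $s^2I$, independent of $V$. Define
\[\widetilde F(x)=\sup_y\big(F(x+y)-\lambda\nm y^2\big),\]
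which is convex and at least $F$.

Let $U$ be a convex function tending to infinity at infinity, and let $F_0\ge U_+$ be convex with $\E[\widetilde F_0(\xi)]<\infty$. Set
\[F_{n+1}=\max\{U,\log\E[\exp F_n^V]\},\qquad G_n=\widetilde F_n.\]
These functions are non-negative, and they are convex by H\"older's inequality. The \emph{backward induction rule} with horizon $N$ signs $V_t$ so as to minimise $F_{N-t}(\delta_t)$. Under this rule $\exp F_{N-t}(\delta_t)$ is a supermartingale, so from any starting point $\delta_0$,
\begin{equation}\label{e:ville}
\P\Big(\max_{0\le t\le N}F_{N-t}(\delta_t)\ge u\Big)\le\exp(G_N(\delta_0)-u).
\end{equation}

\begin{lemma}\label{l:pot}
Write $\Gamma(G)=\E[(1-e^{G^V(\xi)-G(\xi)})_+]$. Then
\[\E[G_{n+1}(\xi)]\le\E[G_n(\xi)]+\E[\widetilde U(\xi)_+]-\Gamma(G_n)/2.\]
\end{lemma}
\begin{proof}
Write $F=F_n$ and $G=G_n$. The map $F\mapsto F^v$ is monotone, and it commutes with translations and with adding constants. Apply it to the inequality $F(x+y)\le G(x)+\lambda\nm y^2$ in two ways. Acting in $x$ gives $\widetilde{F^v}\le G^v$. Acting in $y$ gives $\widetilde{F^v}\le G+\lambda$, because the transform increases $\nm y^2$ by at most $1$; this amounts to the inequality $((|a|-2)_++1)^2\le a^2+1$. Hence
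\[G_{n+1}\le\widetilde U_++\log\E[\exp\min\{G^V,G+\lambda\}]\le\widetilde U_++G+\E[\phi_V],\]
where $\phi_v=\min\{e^{G^v-G},s/8\}-1$. Since $\E[(-\phi_V(\xi))_+]=\Gamma(G)$, it suffices to show that for each $v\ne0$,
\begin{equation}\label{e:line}
\E[\phi_v(\xi)_+]\le\tfrac12\E[(-\phi_v(\xi))_+].
\end{equation}

Write $\xi=\xi'+tv$ with $\xi'\perp v$, and condition on $\xi'$. The density of $t$ is at most $1/(2s)$. The function $g(t)=G(\xi'+tv)$ is convex and tends to infinity in both directions, so $g(a-1)=g(a+1)$ for some $a$. Let $h=g(a+1)-\min g$.

If $|t-a|\le2$, then $G^v(\xi)\le g(a+1)$. Thus $G^v-G$ is at most $h$ when $|t-a|\le1$, and at most $0$ when $1\le|t-a|\le2$. If $t\ge a+2$, then by convexity $G^v(\xi)\le g(t-1)\le g(t)-h/2$, and the case $t\le a-2$ is symmetric.

So $\phi_v$ is positive with probability at most $1/s$, and it is then at most $(s/8)\min\{h,1\}$. With probability at least $1-2/s\ge3/4$, we have $-\phi_v\ge1-e^{-h/2}\ge\min\{h,1\}/3$. This proves~\eqref{e:line}.
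\end{proof}

We first use the negative term in Lemma~\ref{l:pot} to bring the walk back towards the origin.

\begin{proof}[Proof of Theorem~\ref{t:dim}]
Let $d_*=d+\log(1/\eta)$, and work in the span of the support of $\mu$. Let $R=C_1\rho(d_*,T)$ for a large absolute constant $C_1$, and set
\[s^2=R/\sqrt{d_*}\ge C_1,\qquad L=R^2/s^2=s^2d_*,\qquad\Lambda=2\lambda R.\]
In this proof, $o(\cdot)$ refers to $s\to\infty$, uniformly in everything else. Note that $R$, $\Lambda$ and $1/\eta$ are all $e^{o(L)}$, and that $\E\nm\xi\le R/s$.

Take $F_0(x)=\Lambda(\nm x-R)_+$ and $U(x)=\Lambda(\nm x-4R)$. All the $F_n$ and $G_n$ are then $\Lambda$-Lipschitz. We have $G_0(x)=\Lambda(\nm x-R/2)_+$ and $\widetilde U(x)=\Lambda(\nm x-7R/2)$, so Gaussian concentration gives
\[\E[G_0(\xi)]\le1\qquad\text{and}\qquad\E[\widetilde U(\xi)_+]\le e^{-5L}.\]

\begin{claim}
If $\E[G_n(\xi)]\le1$ and $G_n(x_0)\ge2$ for some $\nm{x_0}\le2R$, then $\Gamma(G_n)\ge e^{-3L}$.
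\end{claim}
\begin{proof}
Write $G=G_n$, and note that $G(0)\le1$ by Jensen's inequality. Let $e$ be the direction of a subgradient of $G$ at $x_0$, and let $\mathcal S=\{x:\ip xe\ge2R,\ \nm x\le3R\}$. Then $\P(\xi\in\mathcal S)\ge e^{-2L-o(L)}$, and $G\ge2$ on $\mathcal S$. For almost every $x\in\mathcal S$, convexity gives $\nm{\nabla G(x)}\ge1/(3R)$, and so $\E|\ip{\nabla G(x)}V|\ge\eta/(3R)$.

If $b=\ip{\nabla G(x)}v\ge0$, then $G^v(x+3v)\le G(x+2v)\le G(x+3v)-b$. Thus $1-e^{G^v-G}\ge|b|/(2\Lambda)$ at $x+3v$. If $b\le0$, the same holds at $x-3v$. For $x\in\mathcal S$, the density of $\xi$ at $x\pm3v$ is at least $e^{-o(L)}$ times its density at $x$. Integrating over $x\in\mathcal S$ and over $v$ gives $\Gamma(G)\ge e^{-2L-o(L)}$.
\end{proof}

By the claim and Lemma~\ref{l:pot}, the non-negative quantity $\E[G_n(\xi)]$ drops by a fixed amount at each step until we reach an $N$ with $G_N<2$ on the ball of radius $2R$. Clearly $N\ge1$. Use the rule with horizon $N$ on consecutive blocks of $N$ vectors. Suppose a block starts with $\nm\delta\le2R$. By~\eqref{e:ville} with $u=\Lambda R$, with probability at least $1-e^{2-\Lambda R}$ it keeps $\nm\delta\le5R$ throughout and ends with $\nm\delta\le2R$. Hence
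\[\P(D(T)>5R)\le Te^{2-2\lambda R^2}.\]
Finally, $\lambda\ge c\log(2+(\log T)/d_*)$ for an absolute $c>0$, so this is at most $1/T$ when $C_1$ is large.
\end{proof}

When $\eta$ is tiny, different directions evolve on very different time scales. We shall treat the scales separately, using the following consequence of Lemma~\ref{l:pot}, which does not involve $\eta$.

\begin{lemma}\label{l:short}
For every $\mu$ on $\Bb^d$, every $N\ge1$ and every $s\ge16$, there is a two-bin strategy with
\[\E[\exp(\lambda D(N)^2/4)]\le\exp\big(C\lambda s^2(d+\log(Ns))\big),\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Take $U(x)=\lambda\nm x^2/2-H$ and $F_0=U_+$, so that $\widetilde U(x)=\lambda\nm x^2-H$ and $G_0=\widetilde U_+$. Since $\E[\exp(\nm\xi^2/(4s^2))]=2^{d/2}$, we can choose $H=O(\lambda s^2(d+\log(Ns)))$ with $\E[\widetilde U(\xi)_+]\le1/(N+1)$. Lemma~\ref{l:pot} then gives $G_N(0)\le\E[G_N(\xi)]\le1$. By~\eqref{e:ville}, we have $\P(\lambda D(N)^2/2\ge H+u)\le e^{1-u}$, and the lemma follows by integration.
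\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unif}]
We shall sign most vectors in blocks by Lemma~\ref{l:short}, and reserve a few to cancel what the blocks leave behind.

Let $\ell=\log T$, and let $A$ be a power of two with $\log A\sim\ell^{1/2}\log\ell$. Asymptotic notation now refers to $T\to\infty$, with constants depending only on $\gamma$. An event is \emph{likely} if it fails with probability $O(T^{-3})$. We use at most $T\ell^{O(1)}$ likely events, so they all hold with probability at least $1-1/T$. If $Z$ is a sum of independent variables with values in $[0,h]$, then $\E[e^{Z/h}]\le e^{2\E[Z]/h}$, so it is likely that
\begin{equation}\label{e:chern}
Z\le2\E[Z]+3h\ell.
\end{equation}

On the span of the support of $\mu$, the map $\theta\mapsto\E|\ip\theta V|$ is a norm. By John's theorem, it is within a factor $\sqrt d$ of a Euclidean norm. So there are orthonormal coordinates and powers of two $\tau_1\le\tau_2\le\cdots$ such that, with $\hat v=(\tau_iv_i)_i$,
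\begin{equation}\label{e:john}
\frac{\nm\theta}{2d}\le\E|\ip\theta{\hat V}|\le\nm\theta\qquad\text{for all }\theta.
\end{equation}
In this proof, a subscript $i$ always denotes a coordinate. We have $\E|V_i|\le1/\tau_i$ and $\tau_i\ge1/(2d)$. If $\tau_i>T^4$, then it is likely that the $i$th coordinates of the first $T$ vectors have absolute values summing to at most $1$. We project such coordinates away; \eqref{e:john} remains true for the others.

An \emph{$N$-block} is a time interval $(qN,(q+1)N]$ with $q\ge0$ an integer. Given a process $x(t)$ with $x(0)=0$, its \emph{$N$-lag} is the piecewise linear path that is $0$ at time $0$ and equals $x(qN)$ at time $(q+1)N$. Its value at time $t$ is known before time $t$. If $x$ never moves by more than $h$ from its value at the start of the current $N$-block, then its $N$-lag has speed at most $h/N$ and stays within $2h$ of $x$.

\begin{claim}\label{c:steer}
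We can reserve some of the vectors, by a fixed randomised test applied to each independently, so that the following holds on an intersection of likely events. Let $z(t)$ be any path, revealed online, with $z(0)=0$ and with speed at most $\ell/(A\tau_i)$ in each coordinate $i$. Then the reserved vectors can be signed online so that their sum is within $4d$ of $z(t)$ for all $t\le T$.
\end{claim}
\begin{proof}
Let $\eps=\ell^{-10}$. By discretising $v$, $\hat v/\nm{\hat v}$ and $\log\nm{\hat v}$, partition the set of $v$ in the unit ball with $\nm{\hat v}\ge1/(8d)$ into $m=\ell^{O(d)}=A^{o(1)}$ cells, so that any $u,v$ in the same cell satisfy
\[\nm{u-v}\le\eps\qquad\text{and}\qquad\nm{\hat u-\hat v}\le\eps\nm{\hat u}.\]
Choose a representative from each cell. Call a cell $\mathcal C$ \emph{heavy} if $\E[\nm{\hat V};V\in\mathcal C]\ge1/(8dm)$.

For a unit vector $\theta$, the heavy cells contribute at least $1/(4d)$ to $\E|\ip\theta{\hat V}|$, while $\E\nm{\hat V}\le d$. So the representative $u$ of some heavy cell has $|\ip\theta{\hat u}|\ge\nm{\hat u}/(8d^2)$. The convex hull of the vectors $\pm\hat u/\nm{\hat u}$ from heavy cells thus contains the ball of radius $1/(8d^2)$. By Proposition~\ref{p:basis}, there are heavy cells $\mathcal C_a$ whose representatives $u_a$ form a basis, and such that every $w=\sum_ac_a(w)u_a$ satisfies
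\begin{equation}\label{e:coef}
|c_a(w)|\le8d^2\nm{\hat w}/\nm{\hat u_a}.
\end{equation}
Put $\kappa=1/(16dm)$ and $p_a=\kappa/\nm{\hat u_a}\le\mu(\mathcal C_a)$. Reserve each vector in $\mathcal C_a$ with probability $p_a/\mu(\mathcal C_a)$.

Let $y(t)$ be a path from $0$ with speed at most $2\kappa/(\ell^3\tau_i)$ in coordinate $i$. By~\eqref{e:coef}, $c_a(y(t))$ has speed at most $p_a/(4\ell)$. Let $n_a$ be the sum of the signs given to reserved vectors from $\mathcal C_a$, and sign each new one so that $n_a$ steps towards $c_a(y(t))$. Each interval of $\lceil3\ell/p_a\rceil$ steps is likely to contain such a vector, so the target moves by at most $1$ between them. By induction, $|n_a-c_a(y(t))|\le2$ at all times, and so $\nm{\sum_an_au_a-y(t)}\le2d$.

The true signed sum of the reserved vectors is $\sum_an_au_a+e(t)$, where $e(t)$ is the signed sum of their deviations from their representatives. Fix $i$ and let $N=\lceil\ell^3\tau_i/\kappa\rceil$. In an $N$-block, the absolute $i$th coordinates of the deviations are each at most $\eps$, and their sum has mean at most $Nd\eps\kappa/\tau_i\le2d\ell^3\eps$. By~\eqref{e:chern}, this sum is likely to be at most $1$. So the $N$-lag $\bar e_i$ of $e_i$ has speed at most $\kappa/(\ell^3\tau_i)$ and stays within $2$ of $e_i$. Since $\ell/A\le\kappa/\ell^3$, we may take $y=z-\bar e$, which proves the claim.
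\end{proof}

Replace the reserved vectors by zero. The resulting sequence is i.i.d., and still has $\E|V_i|\le1/\tau_i$. By Claim~\ref{c:steer}, it suffices to sign it so that its sum stays within $O(\sqrt{\ell/\log\ell})$ of a path $-z(t)$ obeying the speed limits.

Split the coordinates into intervals $I_1,\dots,I_J$ by cutting wherever $\tau_{i+1}>A^4\tau_i$. Let $d_j=|I_j|$, let $P_j$ be the projection onto the coordinates in $I_j$, and set $N_j=A\max_{i\in I_j}\tau_i$ and $N_0=1$. The \emph{level} of $v$ is the largest $j$ such that $|v_i|>A^{-2}$ for some $i\in I_j$, and is $0$ if there is no such $j$. For $j\ge1$, Markov's inequality shows that $V$ has level $j$ with probability at most $dA^2/\min_{i\in I_j}\tau_i$. Hence the expected number of vectors of level $j$ is
\begin{equation}\label{e:counts}
\text{at most $A^{4d_j}$ in an $N_j$-block,}\qquad\text{and at most $d/A$ in an $N_{j-1}$-block if $j\ge2$.}
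\end{equation}

A \emph{packet} of level $j$ consists of the vectors of level $j$ in one $N_j$-block. By~\eqref{e:chern}, for $j\ge1$ it is likely to have at most $3A^{4d_j}$ members. We sign it by applying Lemma~\ref{l:short} afresh, with $N=3A^{4d_j}$ and $s=\ell^{\gamma/4}$, to the law of $P_jV$ given that $V$ has level $j$. Surplus vectors, and those of level $0$, get the sign $+1$. Finally, we multiply all the signs in each packet by an independent fair sign.

Split each vector $v$ of level $j$ into its \emph{head} $(P_1+\dots+P_j)v$ and its \emph{tail}, the remainder. We treat the two signed sums separately.

\emph{Tails.} Fix $i\in I_j$. Only packets of level $j'<j$ have tails in this coordinate, and these packets nest inside the $A\tau_i$-blocks. Let the \emph{weight} of such a packet be the sum of $|v_i|$ over its members. Each term is at most $A^{-2}$. If $j'=0$, there is at most one term, and otherwise the mean weight is at most $N_{j'}/\tau_i\le A^{-3}$. By~\eqref{e:chern}, it is likely that any given packet has weight at most $4\ell/A^2$, and that the weights in any given $A\tau_i$-block sum to at most $3A$. The squared weights of the packets in the block that start by time $T$ then sum to at most $12\ell/A$.

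Apply Hoeffding's inequality to the fair signs. For each $t\le T$, it is likely that the $i$th coordinate of the sum of the tails is within $1$ of its value at the start of the current $A\tau_i$-block. Its $A\tau_i$-lag therefore has speed at most $1/(A\tau_i)$, and stays within $2$ of it.

\emph{Heads.} Let $x(t)$ be the signed sum of the heads, and let $\bar x$ be the sum over $j$ of the $N_j$-lag of $P_jx$. Fix $t\le T$. For the two packets of level $j$ in the current and previous $N_j$-blocks, let $M_j$ and $M_j'$ be the largest norms of the $P_j$-projections of their signed partial sums, ignoring any surplus vectors. Given the levels of all the vectors, these variables are independent. So by Lemma~\ref{l:short} and Markov's inequality, it is likely that
\[\sum_j(M_j^2+M_j'^2)\le O(s^2d\log A)+12\ell/\lambda=O(\ell/\log\ell);\]
here we used $s^2d\log A=O(\ell^{1-\gamma/2}\log\ell)$.

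Let $Q$ count the vectors that, for some $j\ge2$, have level $j$ and lie in the current or previous $N_{j-1}$-block. This is a sum of independent indicators, with mean at most $2d^2/A$ by~\eqref{e:counts}. Hence $\P(Q\ge q)\le(2d^2/A)^q$, and it is likely that $Q\le4\ell/\log A=O(\ell^{1/2}/\log\ell)$.

Now $P_j(x(t)-\bar x(t))$ is a combination, with coefficients in $[0,1]$, of the signed $P_j$-projections of the vectors of level at least $j$ in the current and previous $N_j$-blocks. Those of level exactly $j$ contribute a vector of norm at most $M_j+M_j'$. A vector that contributes for some $j$ below its own level is counted by $Q$, and its contributions over all such $j$ have total norm at most $1$. Therefore
\[\nm{x(t)-\bar x(t)}\le\Big(\sum_j(M_j+M_j')^2\Big)^{1/2}+Q=O\big(\sqrt{\ell/\log\ell}\big).\]
Likewise, $P_jx$ moves by at most $M_j+Q\le\ell/2$ within an $N_j$-block, so $\bar x$ has speed at most $\ell/(2A\tau_i)$ in coordinate $i$.

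We finish by taking $-z$ in Claim~\ref{c:steer} to be the sum of $\bar x$ and the lags of the tails. The remaining errors amount to $O(d)=o(\sqrt{\ell/\log\ell})$.
\end{proof}

\section{Conclusion}\label{s:conc}
We expect that for two bins, $D(T)=O(\rho(d,T))$ can be achieved for every $\mu$, $d$ and $T$, but we have not proved this in full. It holds for $d\le(\log T)^{1/2-\gamma}$ by Theorem~\ref{t:unif}, for $d=\Omega(\log T)$ by~\cite{KRR}, and for $\eta\ge e^{-O(d)}$ by Theorem~\ref{t:dim}. What remains is the case of extremely ill-conditioned distributions in intermediate dimensions, where the known bounds differ by a factor of $O(\sqrt{\log\log T})$.

Next, the buffer rule almost surely consults only the first $O(\sqrt{\log T})$ input vectors up to time $T$, in addition to the bin sums and the incoming vector. We do not know whether a single \emph{memoryless} strategy can attain the order $\sqrt{\log T/\log\log T}$ for all distributions.

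Lastly, the strategies of Section~\ref{s:back} are given $\mu$, are limited to two bins, and are not claimed to be efficient. It would be interesting to remove these restrictions, and to decide whether the constant $2/\sqrt k$ survives when $\mu$ may depend on $T$.

\end{document}
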